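\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\La}{\operatorname{La}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\F}{\mathbb F}
\newcommand{\midb}{\binom{n}{\lfloor n/2\rfloor}}

\title{A note on fork-free families and hypergraphs\\ with few edges on every $r+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

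\begin{document}
\maketitle

\begin{abstract}
A $k$-fork consists of a set together with $k$ distinct proper supersets
of it. By results of Katona and Tarj\'an, Thanh, and De~Bonis and Katona,
the largest family of subsets of an $n$-set without a $k$-fork has size
$(1+c/n)\midb$, where $k-1-o(1)\leq c\leq 2(k-1)+o(1)$.
This factor of two goes back to 1983 for $k=2$.
We close it asymptotically in $k$ by showing that
\[
    c=2k-O(k^{9/10})
\]
for all sufficiently large $n$. We also show that the classical lower
bound is not sharp for any $k\geq2$.

The main step concerns the $r$-uniform hypergraph $H^r_k$ with $r+1$
vertices and $k$ edges. We prove that its Tur\'an density is
$(1-O(k^{-1/10}))k/r$, uniformly in $r$. Pikhurko, Yang and Zhu recently
found the asymptotic value when $k/\log r\rightarrow\infty$, and were left
with a factor of two when $k$ grows more slowly.
Our construction combines spanning sets of random vectors with Denniston's
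maximal arcs.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$. An \emph{$r$-graph} is a family of
$r$-element subsets, called \emph{edges}, of a finite vertex set. Its
\emph{density} is the proportion of $r$-sets of vertices that are edges.
Given an $r$-graph $H$, let $\ex(n,H)$ be the maximum size of an $r$-graph
on $n$ vertices with no subhypergraph isomorphic to $H$, and let
$\pi(H)=\lim_{n\rightarrow\infty}\ex(n,H)/\binom nr$ be the
\emph{Tur\'an density} of $H$. Given a poset $P$, let $\La(n,P)$ be the
maximum size of a family of subsets of $[n]$ that, ordered by inclusion,
does not contain $P$ as a (not necessarily induced) subposet.
Implicit constants are absolute unless a subscript says otherwise.

\paragraph{Forks.}
For $k\geq2$, the \emph{$k$-fork} $V_k$ is the poset with one element
below $k$ others. Thus a family is $V_k$-free if each of its members is a
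proper subset of at most $k-1$ members. The study of forbidden subposets
began with the case $k=2$, treated by Katona and Tarj\'an~\cite{KT}.
Their work was extended to all $k$ by Thanh~\cite{Thanh} and by De~Bonis
and Katona~\cite{DK}, with the outcome that
\begin{equation}\label{eq: classical}
    \left(1+\frac{k-1}{n}-O_k(n^{-2})\right)\midb
    \leq\La(n,V_k)\leq
    \left(1+\frac{2(k-1)}{n}+O_k(n^{-2})\right)\midb.
\end{equation}
The leading term is just the size of a middle layer, so the dependence on
$k$ appears only in the second term. To measure it, let $a_k$ and $b_k$ be
the lower and the upper limit, respectively, of
\[
    n\left(\La(n,V_k)\Big/\midb-1\right)
\]
as $n\rightarrow\infty$. Then~\eqref{eq: classical} gives
$k-1\leq a_k\leq b_k\leq2(k-1)$, and leaves the following question.

\begin{problem}\label{problem: fork}
Which of the two bounds in~\eqref{eq: classical}, if either, has the
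correct second term?
\end{problem}

The lower bound comes from the codes of Graham and Sloane~\cite{GS}. One
takes a middle layer and adds those sets in the next layer whose sum lies
in one of $k-1$ fixed residue classes modulo $n$. This uses $n$ classes,
although a set in the middle layer has only about $n/2$ one-element
extensions, and this is where the factor of two arises.
Linear-algebraic constructions have recently improved the leading term of
$\La(n,P)$ for Boolean lattices~\cite{EIL} and for the
diamond~\cite{Tom}. We are not aware of any improvement to either second
term in~\eqref{eq: classical}.

Our first result answers Problem~\ref{problem: fork} asymptotically in
$k$, in favour of the upper bound.

\begin{theorem}\label{theorem: fork}
We have $a_k=2k-O(k^{9/10})$ and $b_k=2k-O(k^{9/10})$.
\end{theorem}

The same argument applies to the poset $K_{s,t}$, which has $s$ elements
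below $t$ others. For fixed $s,t\geq2$, De~Bonis and Katona~\cite{DK}
proved that
\begin{equation}\label{eq: Kst}
    \La(n,K_{s,t})\leq\left(2+\frac{2(s+t-3)}{n}+O_{s,t}(n^{-2})\right)\midb .
\end{equation}
Here too the second term turns out to be asymptotically correct.

\begin{corollary}\label{corollary: Kst}
For fixed $s,t\geq2$ and all sufficiently large $n$,
\[
    \La(n,K_{s,t})=\left(2+\frac{2(s+t)-O((s+t)^{9/10})}{n}\right)\midb .
\]
\end{corollary}

For small $k$ we make only partial progress. An elementary construction
shows that the lower bound in~\eqref{eq: classical} is never sharp.

\begin{proposition}\label{proposition: small}
For every $k\geq2$ we have $a_k\geq k-1+2^{-(k+2)}$. In particular,
$a_2\geq17/16$.
\end{proposition}

\paragraph{Few edges on every $r+1$ vertices.}
For $3\leq k\leq r+1$, let $H^r_k$ be the $r$-graph with $r+1$ vertices
and $k$ edges, which is unique up to isomorphism. In the language
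of~\cite{EIL,Pej}, it is the daisy $\mathcal D_r(k-1,k)$. We call an
$r$-graph \emph{$\lambda$-sparse} if every $r+1$ vertices span at most
$\lambda$ edges, so that being $H^r_k$-free is the same as being
$(k-1)$-sparse. Averaging over the $(r+1)$-sets gives
$\pi(H^r_k)\leq(k-1)/(r+1)$.

Lower bounds for large $r$ have a longer history. For $k=3$, the
exponentially small bound of Frankl and F\"uredi~\cite{FF} was improved to
order $r^{-2}$ by Sidorenko~\cite{Sid}. Recently, Pikhurko, Yang and
Zhu~\cite{PYZ} showed that $\pi(H^r_k)=\Theta(k/r)$ for all $k$ and $r$.
They report that this order of magnitude was found independently by
Pickhardt. They also proved that $\pi(H^r_k)=(1+o(1))k/r$ if
$k/\log r\rightarrow\infty$. When $k\rightarrow\infty$ and $k=O(\log r)$,
they obtained the lower bound $(1/2-o(1))k/r$.

\begin{problem}\label{problem: sparse}
Is $\pi(H^r_k)=(1+o(1))k/r$ whenever $k\rightarrow\infty$, however slowly
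compared with $r$?
\end{problem}

The two problems are linked. For $r$ close to $n/2$, the density $k/(2r)$
is what the Graham--Sloane codes already provide, and any
constant-factor improvement for a fixed $k$ carries over to forks.
We answer Problem~\ref{problem: sparse} in the affirmative.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, whenever $3\leq k\leq r+1\leq n$,
\[
    \bigl(1-Ck^{-1/10}\bigr)\frac kr\binom nr
    \leq\ex(n,H^r_k)\leq\frac{k-1}{r+1}\binom nr.
\]
In particular, $\pi(H^r_k)=(1-O(k^{-1/10}))k/r$.
\end{theorem}

\paragraph{Organisation.}
Section~\ref{section: sparse} contains the proof of Theorem~\ref{main} and
a consequence for packings. The three results on posets are proved in
Section~\ref{section: forks}. Section~\ref{section: remarks} discusses
what remains open.

\section{Sparse hypergraphs}\label{section: sparse}

Ellis, Ivan and Leader~\cite{EIL} built daisy-free hypergraphs from
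linearly independent sets of vectors. Peji\'c~\cite{Pej} observed that it
pays to ask instead that $r$ random vectors \emph{span} a space of
dimension slightly below $r$. This condition fails much more rarely, and a
forbidden configuration can still be analysed through the $q+1$
one-dimensional subspaces of a two-dimensional space over $\F_q$. Our setting is similar: we use
dimension $r-1$, where the failure probability is $O(q^{-2})$ as in~\cite{Pej}, and our
two-dimensional space is the space of linear dependencies among $r+1$
vectors. We first
delete edges from a random template whose size is independent of $n$, and
then blow it up, which resembles the treatment of hypergraph products in~\cite{Pej}.

The use of dependencies for $H^r_k$ is due to Pikhurko, Yang and
Zhu~\cite{PYZ}, and the proof of Lemma~\ref{lemma: template} below follows
their argument. There are two new ingredients. One is the set of points
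used to select the edges, and the other is a different way of blowing up.

\paragraph{Proof sketch.}
A spanning $r$-set has a linear dependency that is unique up to scaling.
We map it to a projective space by a random linear map, and keep the
$r$-set if the image lies in a fixed set $\mathcal K$. The $r$-subsets of
an $(r+1)$-set are mapped to a line. If $h=r/q$ is large, then a typical
point of this line receives about $h$ of them. So if every line has at most
$\kappa$ points of $\mathcal K$, we can arrange that every $(r+1)$-set spans
at most about $\kappa h$ edges. To reach density $\kappa h/r=\kappa/q$, the
\emph{average} line must also have about $\kappa$ points of $\mathcal K$.

In~\cite{PYZ}, the set $\mathcal K$ is a cap in $\PG(3,q)$. Its maximum
intersection with a line is two and its average is about one, which
accounts for the factor of two. A maximal arc in $\PG(2,q)$ has maximum
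$\kappa$ and average about $\kappa-1$, as we want. However, in the plane the
line of an $(r+1)$-set collapses to a point with probability $q^{-2}$. We can
afford to delete the affected edges only if the template has far fewer than
$q^2$ vertices. The ordinary blow-up is then useless, because almost every
$r$-set meets some part twice. We therefore keep such $r$-sets, and judge
each by the set of parts that it meets. The number of repetitions is
bounded in terms of $h$ and the desired accuracy, and it becomes negligible
once $\kappa$ is large enough.

\subsection{Auxiliary results}

We regard the points and lines of $\PG(2,q)$ as the subspaces of $\F_q^3$
of dimension one and two. We need the following classical theorem.

\begin{lemma}[Denniston~\cite{Den}]\label{lemma: arc}
Let $q$ and $\kappa$ be powers of two with $2\leq\kappa\leq q$. There is a
set $\mathcal K$ of $(\kappa-1)(q+1)+1$ points of $\PG(2,q)$ that meets
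every line in $0$ or $\kappa$ points.
\end{lemma}

The next lemma provides the templates. We need them in several
uniformities, since an $r$-set may meet fewer than $r$ parts.

\begin{lemma}\label{lemma: template}
Let $q$ and $\kappa$ be powers of two with $2\leq\kappa\leq q$. Let $z$, $m$,
$r$ and $N$ be positive integers with $2\leq m\leq r\leq N$, and put
$\beta=\Pr(\Bin(r,1/q)\geq z)$. Then there is a $\kappa z$-sparse $m$-graph
$\mathcal T_m$ on $[N]$ of density at least
\[
    \frac{\kappa-1}{q}\left(1-\beta-\frac{N+3}{q^2}\right).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma: template}]
We may assume that the stated bound is positive. Let $\mathcal K$ be as in
Lemma~\ref{lemma: arc}. Choose vectors $v_i\in\F_q^{m-1}$ and
$w_i\in\F_q^3$ for $i\in[N]$, all independently and uniformly at random.
For $X\subseteq[N]$, let
\[
    D(X)=\Bigl\{c\in\F_q^N:\ c_i=0\text{ for all }i\notin X,\
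    \sum_{i}c_iv_i=0\Bigr\}
\]
be the space of dependencies of $X$. Define the linear map
$L:\F_q^N\rightarrow\F_q^3$ by $L(c)=\sum_ic_iw_i$.
An $m$-set $X$ is an edge of $\mathcal T_m$ if the following four conditions hold.
\begin{enumerate}[(i)]
\item The vectors $v_i$ with $i\in X$ span $\F_q^{m-1}$. In this case
$D(X)$ is spanned by a single nonzero vector $c$.
\item At most $z-1$ of the coordinates $c_i$ with $i\in X$ are zero.
\item The vector $L(c)$ is nonzero and spans a point of $\mathcal K$.
\item For every $y\in[N]\setminus X$, the map $L$ is injective on
$D(X\cup\{y\})$.
\end{enumerate}
Conditions (ii) and (iii) do not depend on the choice of $c$.

\begin{claim}\label{claim: sparse}
For every outcome, $\mathcal T_m$ is $\kappa z$-sparse.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: sparse}]
Let $Y$ be an $(m+1)$-set that contains an edge. By (i) for this edge,
$\dim D(Y)=(m+1)-(m-1)=2$. By (iv), $L$ is injective on $D(Y)$, so
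$L(D(Y))$ is a line of $\PG(2,q)$. For every edge $X\subseteq Y$, the space
$D(X)$ is a one-dimensional subspace of $D(Y)$, and by (iii) its image is a
point of $\mathcal K$ on this line. Hence at most $\kappa$ different
subspaces arise as $D(X)$ for an edge $X\subseteq Y$.

Consider one of them, say $D(X)=\operatorname{span}\{c\}$. The vector $c$
vanishes at the element of $Y\setminus X$ and, by (ii), at no more than
$z-1$ elements of $X$. So $c$ has at most $z$ zero coordinates in $Y$. If
$Y\setminus\{y\}$ is an edge with $D(Y\setminus\{y\})=D(X)$, then $c_y=0$.
Each of the at most $\kappa$ subspaces therefore accounts for at most $z$
edges in $Y$.
\end{proof}

\begin{claim}\label{claim: dense}
Each $m$-set $X$ is an edge of $\mathcal T_m$ with probability at least
$\frac{\kappa-1}{q}\bigl(1-\beta-\frac{N+3}{q^2}\bigr)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim: dense}]
If (i) fails, then one of the $(q^{m-1}-1)/(q-1)$ hyperplanes of
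$\F_q^{m-1}$ contains all $m$ vectors $v_i$ with $i\in X$. A given
hyperplane does so with probability $q^{-m}$, so (i) fails with probability
at most $1/(q(q-1))\leq2/q^2$.

Multiplying the $(m-1)\times m$ matrix with columns $v_i$, $i\in X$, on the
right by a fixed invertible matrix changes neither its distribution nor its
rank. Conditionally on (i), the space $D(X)$ is therefore uniform among the
one-dimensional subspaces of $\F_q^X$. Thus $c$ has as many zeros in $X$, in
distribution, as a uniform nonzero vector of $\F_q^X$. A uniform vector of
$\F_q^X$ has $\Bin(m,1/q)$ zeros, and excluding the zero vector cannot
increase the probability of having at least $z$ zeros. As $m\leq r$,
condition (ii) fails with conditional probability at most $\beta$.

Now fix all the $v_i$ so that (i) and (ii) hold. Then $L(c)$ is uniform in
$\F_q^3$, so (iii) holds with probability
\[
    \frac{(q-1)|\mathcal K|}{q^3}\geq\frac{\kappa-1}{q}\left(1-\frac1{q^2}\right).
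\]

Finally, also fix the $w_i$ with $i\in X$ so that (iii) holds, and let
$y\notin X$. By (i), the space $D(X\cup\{y\})$ has a basis $c,c'$ with
$c'_y=1$, where $c'$ depends only on the $v_i$. The vector
$L(c')=w_y+\sum_{i\in X}c'_iw_i$ is uniform in $\F_q^3$. Since $L(c)\neq0$,
injectivity fails exactly when $L(c')\in\operatorname{span}\{L(c)\}$, which
has probability $q^{-2}$. So (iv) fails with conditional probability at
most $N/q^2$. Multiplying the four estimates proves the claim.
\end{proof}

By Claim~\ref{claim: dense}, some outcome has the required density, and by
Claim~\ref{claim: sparse} this outcome is $\kappa z$-sparse.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{main}}{the main theorem}}

We now blow up the templates, allowing an edge to have up to $J$
repetitions.

\begin{proposition}\label{proposition: construction}
Let $q$, $\kappa$, $z$, $r$, $N$ and $\beta$ be as in
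Lemma~\ref{lemma: template}, and let $J$ be an integer with
$1\leq J\leq r-2$. For every $n\geq r$, there is a
$(\kappa z+2J+2)$-sparse $r$-graph on $[n]$ of density at least
\[
    \frac{\kappa-1}{q}\left(1-\beta-\frac{N+3}{q^2}-\frac{r^2}{2NJ}\right).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{proposition: construction}]
Again we may assume that the bound is positive. For each $m$ with
$r-J\leq m\leq r$, fix an $m$-graph $\mathcal T_m$ as in
Lemma~\ref{lemma: template}. Let $f:[n]\rightarrow[N]$ be a uniformly random
colouring. Let $\mathcal G$ consist of those $r$-sets $A\subseteq[n]$ for
which $m=|f(A)|$ is at least $r-J$ and the set $f(A)$ is an edge of
$\mathcal T_m$.

We first bound the number of edges in an $(r+1)$-set $U$. We may assume that
$U$ contains an edge, so that $Y=f(U)$ has at least $r-J$ elements. Call
$u\in U$ \emph{repeated} if another element of $U$ has the same colour.
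A colour that occurs $a\geq2$ times in $U$ gives $a\leq2(a-1)$ repeated
elements. Hence there are at most $2(r+1-|Y|)\leq2J+2$ repeated elements.
If $u$ is not repeated, then $f(U\setminus\{u\})=Y\setminus\{f(u)\}$, and
different such elements $u$ give different subsets of $Y$. In order for
$U\setminus\{u\}$ to be an edge, we need $|Y|-1\geq r-J$, and
$Y\setminus\{f(u)\}$ must be an edge of $\mathcal T_{|Y|-1}$. As this
template is $\kappa z$-sparse, at most $\kappa z$ elements that are not
repeated give an edge. In total, $U$ spans at most $\kappa z+2J+2$ edges.

Next, fix an $r$-set $A$. The difference $r-|f(A)|$ is at most the number of
monochromatic pairs in $A$, whose expectation is $\binom r2/N$. By Markov's
inequality, $|f(A)|<r-J$ has probability at most $r^2/(2NJ)$. Conditionally
on $|f(A)|=m$, the set $f(A)$ is a uniform $m$-subset of $[N]$. For
$m\geq r-J$, it is therefore an edge of $\mathcal T_m$ with probability
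equal to the density of $\mathcal T_m$. So the expected density of
$\mathcal G$ is at least the stated bound, and some colouring attains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the upper bound, count the pairs consisting of an edge and an
$(r+1)$-set containing it. For the lower bound, by increasing $C$ we may
assume that $k$ exceeds any given absolute constant. Put $\delta=k^{-1/10}$.
We distinguish two cases.

\medskip\noindent\emph{Case 1: $r\geq k^2=\delta^{-20}$.}
Choose powers of two $q$ and $\kappa$ such that, with $h=r/q$,
\[
    \delta^{-3}\leq h<2\delta^{-3}
    \qquad\text{and}\qquad
    \delta^{-6}\leq\kappa<2\delta^{-6},
\]
and let
\[
    z=\lceil(1+\delta)h\rceil,\qquad
    N=\lceil\delta q^2\rceil,\qquad
    J=\lceil h^2\delta^{-2}\rceil .
\]
Then $q>\delta^{-17}/2\geq\kappa$, and $N\geq\delta^7r^2/4\geq r$, and
$J\leq4\delta^{-8}+1\leq r-2$. So Proposition~\ref{proposition: construction}
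applies. The distribution $\Bin(r,1/q)$ has mean $h$ and variance at most
$h$, so Chebyshev's inequality gives $\beta\leq1/(\delta^2h)\leq\delta$.
Moreover,
\[
    \frac{N+3}{q^2}\leq2\delta
    \qquad\text{and}\qquad
    \frac{r^2}{2NJ}\leq\frac{h^2}{2\delta\cdot h^2\delta^{-2}}=\frac\delta2 .
\]
With $\lambda=\kappa z+2J+2$, we obtain a $\lambda$-sparse $r$-graph
$\mathcal G$ on $[n]$ of density at least
\[
    (1-4\delta)\frac{\kappa-1}{q}\geq(1-5\delta)\frac{\kappa h}{r}.
\]

We have $\kappa z\leq(1+2\delta)\kappa h$. Since $h\leq2\delta^3\kappa$, we
also have $2J+2\leq2h^2\delta^{-2}+4\leq5\delta\kappa h$. Thus
$\lambda\leq(1+7\delta)\kappa h$, and the density of $\mathcal G$ is at least
\[
    p=(1-12\delta)\frac{\lambda}{r}.
\]
Also, $\kappa h<4\delta^{-9}=4\delta k$, and so $\lambda\leq8\delta k$.

Let $\ell=\lfloor(k-1)/\lambda\rfloor$, so that
$(1-8\delta)k\leq k-\lambda\leq\ell\lambda\leq k-1$. Take the union of the
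images of $\mathcal G$ under $\ell$ independent, uniformly random
permutations of $[n]$. This union is $(k-1)$-sparse. Since
$\ell p\leq k/r\leq\delta$, its expected density is at least
\[
    1-(1-p)^\ell\geq\ell p(1-\ell p)
    \geq(1-12\delta)(1-8\delta)(1-\delta)\frac kr
    \geq(1-21\delta)\frac kr .
\]

\medskip\noindent\emph{Case 2: $r<k^2$.}
This range is already covered by~\cite{PYZ}. For completeness, we give a
direct argument using sums, in the spirit of~\cite{GS,Sid}. Let
$M=\lceil r/\sqrt k\rceil$ and $\mu=r/M$. As $r\geq k-1$, we have
$\sqrt k/2\leq\mu\leq\sqrt k$. Let
\[
    b=\left\lfloor\frac{k-1}{(1+\delta)\mu+1}\right\rfloor,
\]
and note that $b\leq r/\mu=M$ and $b\mu\geq(1-3\delta)k$. Colour $[n]$
uniformly at random with the elements of $\mathbb Z_M$, and independently
choose a uniformly random $b$-set $T\subseteq\mathbb Z_M$. An $r$-set is an
edge if its colours sum to an element of $T$ and no colour occurs on it more
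than $(1+\delta)\mu$ times.

Suppose that an $(r+1)$-set $U$ contains an edge. Then no colour occurs on
$U$ more than $(1+\delta)\mu+1$ times. The colour sum of $U\setminus\{u\}$
lies in $T$ for only $b$ possible colours of $u$. So $U$ spans at most
$b((1+\delta)\mu+1)\leq k-1$ edges.

By the Chernoff bound, a given $r$-set has a colour occurring too often with
probability at most
$M\exp(-\delta^2\mu/3)\leq k^2\exp(-k^{3/10}/6)\leq\delta$. Whatever the
colouring, its sum lies in $T$ with probability $b/M=b\mu/r$. The expected
density is therefore at least $(1-4\delta)k/r$.

\medskip
In both cases, some outcome is $H^r_k$-free and has density at least
$(1-21\delta)k/r$.
\end{proof}

\paragraph{Remark.}
For fixed $k$ and large $r$, only Case~1 is used. There $h$, $\kappa$, $z$
and $J$ are bounded in terms of $k$, and only $q$ and $N$ grow with $r$.

\subsection{An application to packings}

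Let $P_\lambda(n,w)$ be the largest number of distinct $w$-subsets of $[n]$
such that no $(w-1)$-set lies in more than $\lambda$ of them. Double
counting gives $P_\lambda(n,w)\leq\frac\lambda w\binom{n}{w-1}$. By R\"odl's
theorem~\cite{Rodl}, this is asymptotically sharp when $w$ and $\lambda$ are
fixed and $n\rightarrow\infty$. Theorem~\ref{main} shows that, for large
$\lambda$, it is nearly sharp with no assumption on the block size.

\begin{corollary}\label{corollary: packing}
For all integers $w\geq1$ and $2\leq\lambda\leq n-w$,
\[
    P_\lambda(n,w)=\bigl(1-O(\lambda^{-1/10})\bigr)\frac{\lambda}{w}\binom{n}{w-1}.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{corollary: packing}]
Let $r=n-w$. A $(w-1)$-set $B$ lies in a $w$-set $A$ exactly when the
$(r+1)$-set $[n]\setminus B$ contains the $r$-set $[n]\setminus A$. Hence
$P_\lambda(n,w)=\ex(n,H^r_{\lambda+1})$. Now apply Theorem~\ref{main} and
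the identity $\frac{1}{r+1}\binom nr=\frac1w\binom{n}{w-1}$.
\end{proof}

\section{Forks}\label{section: forks}

Throughout this section, $m=\lfloor n/2\rfloor$. All parameters other than
$n$ are fixed, and $o(1)$ refers to $n\rightarrow\infty$.

\subsection{Proofs of \texorpdfstring{Theorem~\ref{theorem: fork} and Corollary~\ref{corollary: Kst}}{the results for large posets}}

\begin{proof}[Proof of Theorem~\ref{theorem: fork}]
By~\eqref{eq: classical}, it suffices to show that $a_k\geq2k-O(k^{9/10})$
for $k\geq3$. Take all $m$-subsets of $[n]$, together with a largest family
of $(m+1)$-sets in which no $m$-set lies in more than $k-1$ members. An
$m$-set has at most $k-1$ proper supersets in the resulting family, and an
$(m+1)$-set has none. So the family is $V_k$-free, and
Corollary~\ref{corollary: packing} gives
\[
    \La(n,V_k)\geq\binom nm+P_{k-1}(n,m+1)
    \geq\left(1+\bigl(1-O(k^{-1/10})\bigr)\frac{k-1}{m+1}\right)\binom nm .
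\]
Since $n/(m+1)\rightarrow2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary: Kst}]
In view of~\eqref{eq: Kst}, only the lower bound is needed. Let
$\mathcal A$ be a largest family of $(m-1)$-sets with at most $s-2$ members
inside any $m$-set. Let $\mathcal B$ be a largest family of $(m+2)$-sets
with at most $t-2$ members containing any given $(m+1)$-set. Let
$\mathcal F$ consist of $\mathcal A$, $\mathcal B$ and all sets of size $m$
or $m+1$.

A set of size at most $m$ contains at most $s-1$ members of $\mathcal F$, so
any $s$ members have a union of size at least $m+1$. Likewise, a set of size
at least $m+1$ lies in at most $t-1$ members, so any $t$ members have an
intersection of size at most $m$. Hence $\mathcal F$ is $K_{s,t}$-free.

The two full layers have at least $(2-2/n)\binom nm$ sets. For large $n$,
Theorem~\ref{main} and Corollary~\ref{corollary: packing} give
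\[
    |\mathcal A|\geq\frac{2s-O(s^{9/10})}{n}\binom nm
    \qquad\text{and}\qquad
    |\mathcal B|\geq\frac{2t-O(t^{9/10})}{n}\binom nm ,
\]
where the respective bound is trivial if $s\leq3$ or $t\leq3$. Adding the
three contributions completes the proof.
\end{proof}

\subsection{Proof of \texorpdfstring{Proposition~\ref{proposition: small}}{the result for every fork}}

The idea is to move the sets containing a small fixed set $T$ up by one
layer. This gains a term of order $\binom nm/n$ and leaves room for most of
the Graham--Sloane construction.

\begin{proof}[Proof of Proposition~\ref{proposition: small}]
Let $\lambda=k-1$, $t=\lambda+3$ and $T=[t]$. For $A\subseteq[n]$, let
$\sigma(A)\in\mathbb Z_n$ be the sum of its elements. Choose
$a\in\mathbb Z_n$ uniformly at random, and let $\mathcal F$ consist of
\begin{enumerate}[(a)]
\item the $m$-sets that do not contain $T$,
\item the $(m+1)$-sets that contain $T$,
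\item the $(m+1)$-sets $A$ with $T\not\subseteq A$ and
$\sigma(A)\in\{a+1,\ldots,a+\lambda-1\}$, and
\item the $(m+1)$-sets $A$ with $|A\cap T|\leq t-2$ and $\sigma(A)=a$.
\end{enumerate}

Let $B$ be a set of type (a). Its one-element extensions have distinct sums
modulo $n$. If $|B\cap T|=t-1$, then $B$ lies in one set of type (b), at
most $\lambda-1$ of type (c), and none of type (d). If $|B\cap T|\leq t-2$,
then $B$ lies in no set of type (b), at most $\lambda-1$ of type (c), and at
most one of type (d). Thus $\mathcal F$ is $V_k$-free.

The number of sets of types (a) and (b) exceeds $\binom nm$ by
\[
    \binom{n-t}{m+1-t}-\binom{n-t}{m-t}
    =\binom{n-t}{m-t}\frac{n-2m+t-1}{m+1-t}
    \geq\frac{2(t-1)2^{-t}-o(1)}{n}\binom nm .
\]
The proportions of $(m+1)$-sets that meet $T$ in exactly $t$ and exactly
$t-1$ elements tend to $2^{-t}$ and $t2^{-t}$, respectively. So the expected
number of sets of types (c) and (d) is
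\[
    \frac{(\lambda-1)(1-2^{-t})+1-(t+1)2^{-t}+o(1)}{n}\binom nm .
\]
Adding these two quantities shows that, for some choice of $a$,
\[
    |\mathcal F|\geq\left(1+\frac{\lambda+(t-\lambda-2)2^{-t}-o(1)}{n}\right)\binom nm .
\]
Since $t=\lambda+3=k+2$, this gives $a_k\geq k-1+2^{-(k+2)}$.
\end{proof}

\section{Concluding remarks}\label{section: remarks}

We have shown that the second term in the upper bound of De~Bonis and Katona
for $k$-forks, and the averaging bound for $\pi(H^r_k)$, are both
asymptotically sharp as $k\rightarrow\infty$. We do not determine $a_k$,
$b_k$ or the asymptotics of $\pi(H^r_k)$ in $r$ for any fixed $k$.

\paragraph{Small forks.}
In the original case of Katona and Tarj\'an we have
$17/16\leq a_2\leq b_2\leq2$. Proposition~\ref{proposition: small} changes
the middle layer itself, so it gives no new bound on
$P_1(n,\lfloor n/2\rfloor+1)$, that is, on constant-weight codes of
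distance four. Our algebraic construction does not help there either. The
number of $r$-subsets of an $(r+1)$-set that are mapped to a given point is
approximately Poisson with mean $h$, and it is concentrated only when $h$ is
large. It remains open whether $a_k=2(k-1)$ for some fixed $k$.

\paragraph{The error term.}
We made no attempt to optimise the exponent $1/10$. It balances the
fluctuations just mentioned, the number of repetitions in the blow-up, and
the rounding forced by taking $q$ and $\kappa$ to be powers of two. It would
be interesting to find the order of
$k-\liminf_{r\rightarrow\infty}r\,\pi(H^r_k)$, which is $O(k^{9/10})$ by
Theorem~\ref{main}.

\paragraph{Larger vertex sets.}
Fix $t\geq2$, and suppose that every $r+t$ vertices span at most $\lambda$
edges. Averaging bounds the density by $\lambda/\binom{r+t}{t}$. Is this
bound asymptotically sharp if $r\rightarrow\infty$ and then
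$\lambda\rightarrow\infty$? The dependencies of a spanning $(r+t)$-set form
a projective space of dimension $t$. Our approach would therefore need a
point set whose maximum intersection with a $t$-dimensional flat is close to
the average one. We do not know a suitable analogue of Denniston's arcs.

\paragraph{AI declaration.}
The results and the text of this note were produced by an AI model.

\end{document}
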